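\documentclass[aps,prl,reprint]{revtex4-1}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ps}{p_\star}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\nl}{\notag \\ &\quad\,}

\allowdisplaybreaks

\begin{document}

\title{No classical de Sitter solutions with axisymmetric O-planes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Cribiori and Junghans excludes classical de Sitter solutions of type IIA string theory whose localized sources all have codimension one. We extend it to backreacted O-planes of higher codimension, in both type II theories. Neither de Sitter nor Minkowski solutions exist if each negative-tension O-plane of codimension three or more is fixed pointwise by some continuous symmetry. We impose no boundary condition at the singularities of these O-planes and only require that the fields approximate the flat-space O-plane solution on a sufficiently wide shell around each of them. The conclusion persists without any isometry if the internal space is fibred by spheres which link the O-planes and whose curvature exceeds an explicit measure of distortion. For round spheres, the remaining AdS solutions are not scale separated.
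\end{abstract}

\maketitle

\section{I. Introduction}

Whether string theory can accommodate a positive cosmological constant is still an open question, even in the classical supergravity approximation. In that regime, de Sitter (dS) compactifications need sources of negative tension \cite{MN}. Solutions are known in which such O-planes are smeared \cite{smeared}. In order to include their backreaction, one has to solve nonlinear partial differential equations, and the obvious way to make this tractable is to assume a rotational symmetry around the sources.

C\'ordova, De Luca and Tomasiello proposed a backreacted dS solution with two O8-planes \cite{CDT1}. Cribiori and Junghans \cite{CJ} then showed that O8-planes and D8-branes cannot support dS if they obey the boundary conditions derived from their classical couplings. Their proof uses a combination of the external Einstein equation and the dilaton equation in which these sources cancel. It leaves open all models with O-planes of codimension three or higher. A second numerical dS solution, with an O$8^+$-plane and an O$6^-$-plane, was subsequently found in \cite{CDT2}. That paper also identified two obstacles to extending the no-go theorem. First, no combination of the two equations cancels O8-planes and O6-planes simultaneously. Second, an O$6^-$-plane is hidden in a ``hole'' where the supergravity solution is not real, so that it is unclear which boundary condition to impose.

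The closest earlier work is by Horer and Junghans \cite{HJ}. They ruled out meta-stable dS in models of the type \cite{CDT1,CDT2}, classically and with four-derivative corrections to the sources, using the specific ans\"atze of these models and, in part, small backreaction. Andriot and Bl\aa b\"ack \cite{AB} constrained parallel backreacted sources of a single dimension by taking a partial trace of the internal Einstein equations, assuming a special form of the metric and the dilaton. Point-like O-planes of equal charge can also be treated using the Bianchi identity \cite{GKP,BDJ}.

In this note, we overcome both obstacles for a large class of geometries and arbitrary mixtures of O-planes. We will show the following.
\begin{itemize}
\item The cosmological constant is negative if each O-plane with a hole is fixed pointwise by some Killing vector. Different O-planes may use different, possibly non-commuting, Killing vectors. There is no restriction on the cohomogeneity. For example, a single $U(1)$ rotating around the O6-planes excludes dS$_4$ in any O8/O6 model, even if the fields depend on all of the other five coordinates.
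\item An exact symmetry is not needed if the O-planes are linked by the fibres of a sphere fibration. A dS solution then requires a distortion which somewhere exceeds the curvature of the spheres.
\item If the spheres are round, there is a tower of spin-2 fields with masses of the order of the AdS scale, with or without supersymmetry.
\end{itemize}
Each statement assumes that the O-planes are surrounded by a region resembling the flat-space O-plane solution, in a sense that we will make quantitative. This is a version of the small-hole requirement discussed in \cite{J23,HJ}. Nothing is assumed about the interior of that region.

Our argument adds a Bochner-type identity \cite{Bochner,Walczak} to the combination used in \cite{CJ}, and it reduces to the latter if all sources have codimension one. The bound on the spin-2 masses complements those of \cite{DLT}, which rely on an energy condition violated by O-planes, and those of \cite{HK} for supersymmetric AdS$_5$ vacua.

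\section{II. Argument}

We study type IIA or IIB supergravity in the string frame with
\begin{equation}
\d s_{10}^2 = \e^{2W}\tilde g_{\mu\nu}\d x^\mu \d x^\nu + g_{mn}\d y^m \d y^n
\end{equation}
and $\tilde R_{\mu\nu}=\Lambda\tilde g_{\mu\nu}$. The $d$-dimensional spacetime is maximally symmetric, with $d\ge 4$, and the internal space is compact. We work on the covering space of the orientifold. The warp factor $W(y)$, the dilaton $\phi(y)$ and the internal metric are independent of each other. RR fluxes with external legs are dualized, so that $H_3$ and all $F_q$ are internal.

A spacetime-filling $p$-brane or O$p$-plane with $p\le 8$ and tension $T_p$ couples to the metric and the dilaton through $-T_p\int \e^{-\phi}\sqrt{-g_{p+1}}$. As in \cite{CJ}, we omit worldvolume fluxes. We write $\tau_p=2\kappa^2T_p\,\e^{\phi}\delta_p$, where $\delta_p$ is the covariant delta function of the source, and denote by $\Pi^\perp$ the projector onto its transverse directions. The sign of the RR charge will never matter, so anti-branes and anti-O-planes are included. It is useful to define
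\begin{equation}
\omega=\e^{dW-2\phi},\qquad \D\cdot X=\omega^{-1}\nabla_m(\omega X^m).
\end{equation}
The external Einstein equation, the dilaton equation and the internal Einstein equations then read
\begin{align}
\D\cdot\nabla W &= \Lambda\e^{-2W}+\frac14\sum_q\e^{2\phi}|F_q|^2+\frac14\sum\tau_p, \label{W}\\
\D\cdot\nabla\phi &= -\frac12|H_3|^2+\sum_q\frac{5-q}{4}\e^{2\phi}|F_q|^2 \nl +\sum\frac{p-3}{4}\tau_p, \label{phi}\\
E_{mn} &= \sum_q\e^{2\phi}\Big(\frac12|F_q|^2_{mn}-\frac14g_{mn}|F_q|^2\Big) \nl +\frac12|H_3|^2_{mn}+\sum\tau_p\Big(\frac12\Pi^\perp_{mn}-\frac14g_{mn}\Big). \label{E}
\end{align}
Here, unlabelled sums run over the sources, $|F|^2_{mn}=\iota_mF\cdot\iota_nF$, and
\begin{equation}
E_{mn}=R_{mn}-\nabla_m\nabla_n\ln\omega-d\,\partial_mW\partial_nW \label{Edef}
\end{equation}
is the internal part of $R_{MN}+2\nabla_M\nabla_N\phi$. We furthermore set $\ps=8$ in type IIA and $\ps=7$ in type IIB, and introduce
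\begin{equation}
\psi=(\ps-3)W-\phi,\qquad \bar g_{mn}=\e^{-2W}g_{mn}. \label{psi}
\end{equation}

The new ingredient is the trace of \eqref{E} along the $k$-dimensional leaves of a foliation. Let $e_a$ and $e_\alpha$ be orthonormal frames tangent and normal to the leaves, and let $\Pi$ project onto the tangent directions. We decompose
\begin{equation}
(1-\Pi)\nabla_{e_a}e_b=B_{ab},\quad \Pi\,\nabla_{e_\alpha}e_\beta=h_{\alpha\beta}+A_{\alpha\beta},
\end{equation}
where $h$ is symmetric and $A$ is antisymmetric, and define the vectors $N=\sum_aB_{aa}$ and $K=\sum_\alpha h_{\alpha\alpha}$. Walczak's formula \cite{Walczak} and the Gauss equation state that
\begin{align}
\sum_{a,\alpha}\sec(e_a,e_\alpha)&=\nabla\cdot(N+K)+|N|^2-|B|^2 \nl +|K|^2-|h|^2+|A|^2,\\
\sum_{a\neq b}\sec(e_a,e_b)&=\mathcal R-|N|^2+|B|^2,
\end{align}
where $\sec$ is the sectional curvature of $g$ and $\mathcal R$ is the intrinsic scalar curvature of the leaves. Adding the two equations gives
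\begin{equation}
\Pi^{mn}R_{mn}=\mathcal R+\nabla\cdot(N+K)+|K|^2-|h|^2+|A|^2. \label{ric}
\end{equation}
Splitting the gradient of a function $f$ into its tangent and normal parts, one also finds
\begin{equation}
\Pi^{mn}\nabla_m\nabla_nf=\nabla\cdot(\Pi\nabla f)+(K-N)\cdot\nabla f. \label{hess}
\end{equation}
We substitute \eqref{ric} and \eqref{hess}, with $f=\ln\omega$, into \eqref{Edef} and use $\nabla\cdot X=\D\cdot X-X\cdot\nabla f$. The terms $|K|^2-2K\cdot\nabla f+|\Pi\nabla f|^2$ then form a square, and we obtain
\begin{equation}
\Pi^{mn}E_{mn}=\D\cdot(N-Y)+\mathcal R-\mathcal S+|A|^2+|Y|^2, \label{trace}
\end{equation}
where
\begin{equation}
Y=\Pi\nabla\ln\omega-K,\qquad \mathcal S=|h|^2+d\,|\Pi\nabla W|^2.
\end{equation}
We call $\mathcal S$ the distortion. It measures how the 10d metric orthogonal to the leaves varies along them. If $G$ denotes this metric in coordinates that are constant on the leaves, then
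\begin{equation}
\mathcal S=\frac14\sum_a\tr\big(G^{-1}\partial_{e_a}G\big)^2. \label{S}
\end{equation}

Now take any number of foliations, with dimensions $k_i$ and constant weights $c_i\ge0$. We set $P=\sum_ic_i\Pi_i$ and $r=\tr P=\sum_ic_ik_i$ and consider the current
\begin{equation}
J=\nabla(\psi-rW)-\sum_ic_i(N_i-Y_i). \label{J}
\end{equation}
Combining \eqref{W}--\eqref{E} with \eqref{trace}, we arrive at
\begin{align}
\D\cdot J&=(\ps-3-r)\Lambda\e^{-2W}+\mathcal F \nl +\sum_ic_i\big(\mathcal R_i-\mathcal S_i+|A_i|^2+|Y_i|^2\big) \nl +\frac14\sum\tau_p\big(\ps-p-2\tr P\Pi^\perp\big), \label{master}
\end{align}
with the flux terms
\begin{align}
\mathcal F&=\frac14\sum_q\e^{2\phi}\Big((q+\ps-8)|F_q|^2-2P^{mn}|F_q|^2_{mn}\Big) \nl +\frac12\Big(|H_3|^2-P^{mn}|H_3|^2_{mn}\Big).
\end{align}
For $P=0$ in type IIA, \eqref{master} is the string-frame version of the identity in \cite{CJ}.

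From now on, we choose $r=1$. Any form satisfies $|\iota_vF|^2\le|F|^2$ for a unit vector $v$, and hence $P^{mn}|F|^2_{mn}\le|F|^2$. The contributions of $H_3$ and of all $F_q$ with $q\ge2$ are therefore non-negative, while $F_0$ drops out. In type IIB, we will always assume that $F_1$ has no legs along the leaves. We thus have
\begin{equation}
\mathcal F\ge0.
\end{equation}
The last line of \eqref{master} vanishes for sources with $p=\ps$ if the leaves are tangent to them. Crucially, it \emph{also} vanishes for sources with $p=\ps-2$ if the leaves lie in their transverse directions. This removes the first obstacle mentioned in the introduction.

The simplest foliations are generated by continuous symmetries. By this we mean non-zero Killing vectors $\xi$ which preserve $W$, $\phi$ and the sources, and satisfy $\iota_\xi F_1=0$ in type IIB. Away from the zeros of $\xi$, the orbits have $\mathcal R=\mathcal S=0$, $Y=0$ and $N=-\nabla\ln|\xi|$. For $s$ symmetries with weights $c_i=1/s$, the current is therefore the gradient of
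\begin{equation}
\chi=\psi+\frac1s\sum_{i=1}^s\ln|\xi_i|_{\bar g}, \label{chi}
\end{equation}
and wherever the source terms vanish we have
\begin{equation}
\D\cdot\nabla\chi\ge(\ps-4)\Lambda\e^{-2W}. \label{sub}
\end{equation}
For $\Lambda>0$, the function $\chi$ can thus not have a maximum. Formally, this rules out dS with O8-planes and O6-planes whenever one symmetry is transverse to all of the latter, and similarly for O7-planes and O5-planes. In type IIA, this special case can be understood from T-duality along $\xi$, which turns both kinds of sources into O7-planes. The general identity does not rely on a duality.

\section{III. Holes and discontinuities}

The cancellation of delta functions is not yet a proof, since they are located inside of the holes. In flat space, an O$p^-$-plane with $p\le\ps-2$ has $\e^{2W}=Z^{-1/2}$, $\e^\phi\propto Z^{(3-p)/4}$ and transverse metric $Z^{1/2}\d y^2$, where
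\begin{equation}
Z=1-(\rho_0/\rho)^{7-p},\qquad \rho=|y|. \label{Z}
\end{equation}
The hole is the region $\rho<\rho_0$. We will therefore remove an open tube around each such O-plane and only use the equations of motion on the remaining compact region $U$. We take $U$ to be connected with non-empty boundary. The fields are assumed to be smooth on $U$, except at the following sources.

\emph{O8-planes and D8-branes.} At finite coupling, the fields are continuous and piecewise smooth. For $\tau_8=\hat\tau\delta(n)$, with $n$ the normal distance, \eqref{W}--\eqref{E} imply the jumps
\begin{equation}
[\partial_nW]=\frac{\hat\tau}{4},\quad[\partial_n\phi]=\frac{5\hat\tau}{4},\quad\frac12[\partial_ng_{\parallel}]=\frac{\hat\tau}{4}g_{\parallel},
\end{equation}
where $g_\parallel$ is the induced metric. For leaves tangent to the source, this gives
\begin{equation}
[J^n]=\frac{\hat\tau}{4}\big((5-r)-5+r\big)=0. \label{jump}
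\end{equation}
Intersections do not contribute since $J$ is bounded there. We also allow O$8^-$-planes at infinite coupling, with boundary conditions of the type advocated in \cite{CJ}: $\psi$ and the tangential part of $\bar g$ are continuous, and the source-free equation \eqref{master} contains no delta function. On the two mirror-symmetric sides, this means that the flux density of $\omega J$ tends to zero at the O-plane.

\emph{7-branes.} We treat these as in F-theory, where the hole of an O$7^-$-plane is resolved \cite{Sen}. They are loci of codimension two at which the Einstein-frame warp factor $\e^{\psi/4}$ and the norms $|\xi_i|_{\bar g}$ remain bounded.

\emph{Positive-tension sources with $p\le\ps-2$.} We assume that the fields nearby agree with the flat-space solution, $Z=1+(\rho_0/\rho)^{7-p}$, up to bounded factors. A symmetry is tangent to the source, so that its transverse components are $\mathcal O(\rho)$. It follows that
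\begin{equation}
\e^{2\chi}\lesssim Z^{-\frac{\ps-p}{2}}(1+Z\rho^2)\le Z^{-1}+\rho^2\to0 \label{dbrane}
\end{equation}
as $\rho\to0$. The same estimate holds for NS5-branes.

\subsection{a. Axisymmetric O-planes}

Let us first show that $\Lambda\ge0$ implies
\begin{equation}
\chi(y)\le\max_{\partial U}\chi\qquad\text{for all } y\in U. \label{max}
\end{equation}
Suppose otherwise, choose a constant $t$ with $\max_{\partial U}\chi<t<\sup_U\chi$, and set $u=\max(\chi-t,0)$. This is the standard test function of the weak maximum principle, which was applied to O-plane backgrounds in \cite{HK}. It is bounded, and it vanishes near $\partial U$, near the zeros of the $\xi_i$ and, by \eqref{dbrane}, near the positive-tension sources with $p\le\ps-2$. We multiply \eqref{sub} by $\omega\eta^2u$, where $\eta$ is a cutoff function vanishing near the 7-branes ($\eta=1$ in type IIA), and integrate by parts. There are no contributions from O8-planes or D8-branes, by \eqref{jump} and the boundary condition stated below it. We find
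\begin{equation}
\int_U\omega\eta^2|\nabla u|^2\le-2\int_U\omega\,\eta u\,\nabla\eta\cdot\nabla u,
\end{equation}
where integrals are taken with the volume element of $g$. The Cauchy--Schwarz inequality then yields
\begin{equation}
\int_U\omega\eta^2|\nabla u|^2\le4\int_U\omega\,u^2|\nabla\eta|^2.
\end{equation}
In type IIA, the right-hand side is zero. In type IIB, let $\eta$ be linear in $\ln\rho$ for $\epsilon^2<\rho<\epsilon$, with $\rho$ the modulus of a complex coordinate transverse to a 7-brane. Since the two-dimensional Dirichlet integral is conformally invariant, the right-hand side is $\mathcal O(1/|\ln\epsilon|)$ and vanishes as $\epsilon\to0$. Hence, $u$ is constant. As it is zero near $\partial U$, this contradicts the choice of $t$ and proves \eqref{max}.

We now specify what it means for a tube to contain an O-plane. We say that an O$p^-$-plane on a connected cycle $\Sigma$ has a \emph{collar} of accuracy $\delta$ if the adjacent part of $U$ can be identified with a shell $\rho_1\le|y|\le\rho_2$ in the normal bundle of $\Sigma$, with $\partial U$ at $|y|=\rho_1>\rho_0$, on which
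\begin{equation}
\e^{-2\delta}\bar g_0\le\bar g\le\e^{2\delta}\bar g_0,\qquad|\psi-\psi_0|\le\delta. \label{collar}
\end{equation}
The model fields are those of the flat-space solution, fibred over $\Sigma$:
\begin{equation}
\bar g_0=g_\Sigma+Z|Dy|^2,\quad\psi_0=\psi_\Sigma-\frac{\ps-p}{4}\ln Z. \label{model}
\end{equation}
Here, the metric $g_\Sigma$, the function $\psi_\Sigma$, the radius $\rho_0$ and the normal connection $D$ may vary arbitrarily along $\Sigma$. The identification should respect the symmetries, i.e., they act by isometries of $\bar g_0$ that are linear in $y$. We say that $\xi$ \emph{fixes} the O-plane if it induces the zero vector field on $\Sigma$. Note that \eqref{collar} does not constrain any derivatives.

Our main result is the following. \emph{Suppose that every excised O-plane is fixed by at least one of the symmetries $\xi_1,\ldots,\xi_s$ and has a collar with}
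\begin{equation}
\frac1s\ln\frac{\rho_2}{\rho_1}>\Big(\frac{\ps-p}{4}-\frac{1}{2s}\Big)\ln\frac{Z(\rho_2)}{Z(\rho_1)}+4\delta \label{width}
\end{equation}
\emph{at all points of $\Sigma$. Then $\Lambda<0$.}

To see this, note that the linear action implies
\begin{equation}
|\xi_i|^2_{\bar g_0}=|\xi_{i,\Sigma}|^2+Z\,|M_iy|^2,
\end{equation}
where the vector $\xi_{i,\Sigma}$ and the matrix $M_i$ only depend on the point of $\Sigma$. Follow a radial ray from $\rho_1$ to $\rho_2$. None of these norms decreases, since $Z$ is increasing. The norm of a symmetry that fixes the O-plane is proportional to $\rho\sqrt Z$. By \eqref{collar}, $\chi$ differs from its model value by at most $2\delta$ at either end of the ray. For every point of $\partial U$ at which $\chi$ is finite, we thus obtain
\begin{align}
\chi(\rho_2)-\chi(\rho_1)&\ge\frac1s\ln\frac{\rho_2}{\rho_1}-4\delta \nl -\Big(\frac{\ps-p}{4}-\frac1{2s}\Big)\ln\frac{Z(\rho_2)}{Z(\rho_1)}>0.
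\end{align}
Such points exist because the zeros of a Killing vector have codimension at least two. Applying this at the maximum of $\chi$ on $\partial U$ violates \eqref{max}, which completes the proof.

Condition \eqref{width} is mild. For O6-planes or O5-planes fixed by a common symmetry, it reduces to
\begin{equation}
\rho_2/\rho_1>\e^{4\delta}, \label{o6}
\end{equation}
regardless of the size of the hole. For example, an accuracy $\delta=0.1$ on a shell with $\rho_2=1.5\rho_1$ is enough. For any $p$ and $s$, it suffices that $Z(\rho_1)\ge\frac12$ and $\rho_2/\rho_1>(2\e^{4\delta})^s$. At fixed $s$, this is satisfied if the holes are parametrically smaller than the region described by the flat-space solution.

It follows that a dS or Minkowski solution with $s$ excised O-planes obeying \eqref{width} must contain \emph{one O-plane on which the whole symmetry algebra acts faithfully}. Otherwise, we could pick a symmetry fixing each of them. For $d=4$, the algebra therefore has dimension at most $6$, $3$, $1$ or $0$, depending on whether this plane is an O6, O5, O4 or O3.

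Where O-planes intersect each other or further branes, the model \eqref{model} need not apply. However, \eqref{max} remains valid. Normalize the symmetries such that $|\xi_i|_{\bar g}=1$ at some point $y_0\in U$. Suppose that, at each point of $\partial U$, all norms are at most $C$, at least one of them is at most $\epsilon$, and $\psi\le\psi(y_0)+\Delta$. Then \eqref{max} implies that $\Lambda<0$ whenever
\begin{equation}
\epsilon\,C^{s-1}\e^{s\Delta}<1.
\end{equation}
The no-go theorem thus extends to intersecting O-planes that fit into sufficiently thin tubes around the axes, as long as $C$ and $\Delta$ stay bounded.

\subsection{b. Distorted spheres}

One might hope to escape this conclusion by breaking the symmetry slightly. Let us therefore drop all isometries and assume instead that $U$ is a fibre bundle with closed $k$-dimensional fibres. We now also excise the loci where the fibres shrink and all sources other than O8-planes and D8-branes. The latter sources and $\partial U$ are taken to be unions of fibres. Integrating \eqref{master} with $P=\Pi/k$, we find
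\begin{equation}
(\ps-4)\Lambda\mathcal V\le-\Phi-\frac1k\int_U\omega\big(\mathcal R-\mathcal S+|Y|^2\big), \label{int}
\end{equation}
where $\mathcal V=\int_U\omega\,\e^{-2W}$ is the warped volume and
\begin{equation}
\Phi=\int_{\partial U}\omega\,J\cdot\nu=\int_{\partial U}\omega\,\partial_\nu\Big(\psi+\frac1k\ln\bar v\Big). \label{Phi}
\end{equation}
Here, $\nu$ is the unit normal pointing into $U$, and $\bar v$ is the volume element of the fibres with respect to $\bar g$. We used that $Y\cdot\nu=0$ and that $-N\cdot\nu$ is the rate of expansion of the fibres along $\nu$.

For spheres that link an O-plane, the model \eqref{model} gives $\bar v^{1/k}\propto\rho\sqrt Z$, and hence
\begin{equation}
\rho\,\partial_\rho\Big(\psi+\frac1k\ln\bar v\Big)=1-\frac{\ps-p-2}{4}\,\frac{\rho Z'}{Z}. \label{slope}
\end{equation}
For O6-planes and O5-planes, this equals $1$ all the way down to the edge of the hole. For O4-planes and O3-planes, it is positive when $\rho^3>\frac52\rho_0^3$ and $\rho^4>3\rho_0^4$, respectively. It is at least $1$ where a sphere shrinks smoothly ($Z'=0$) or onto a positive-tension source ($Z'<0$). All of these tubes thus contribute positively to $\Phi$, as long as the actual slope deviates from \eqref{slope} by less than its value. The 7-branes do not source \eqref{master}, so their classical boundary condition is that they contribute zero.

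We conclude from \eqref{int} that \emph{$\Phi\ge0$ and $\mathcal S\le\mathcal R$ imply $\Lambda\le0$, with $\Lambda<0$ if $\Phi>0$}. Apart from the assumption on $F_1$, the dilaton and the fluxes may vary arbitrarily along the fibres.

The pointwise condition can be relaxed. Write $\omega\,\mathrm{vol}_g=w\,\mathrm{vol}_\text{fibre}\wedge\mathrm{vol}_\text{base}$ for some fixed volume element on the base. Comparing the divergences of a vertical vector in $U$ and in the fibre shows that $Y=\Pi\nabla\ln w$. Each fibre therefore contributes $\int\big(4|\nabla\sqrt w|^2+(\mathcal R-\mathcal S)w\big)$ to the integral in \eqref{int}, a quadratic form familiar from \cite{Perelman}. For $\Phi\ge0$, a dS solution thus requires that the operator
\begin{equation}
-4\nabla^2_\text{fibre}+\mathcal R-\mathcal S
\end{equation}
has a negative eigenvalue on some of the fibres.

As an example, consider an O6-plane on an arbitrary Riemannian three-manifold $\Sigma$ with normal bundle $T\Sigma$. For $x\in\Sigma$ and a unit tangent vector $v$, take
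\begin{align}
\d s_6^2&=\d z^2+\ell_0^2|Dv|^2+\ell_1^2(v\cdot\d x)^2 \nl +\ell_2^2\big(|\d x|^2-(v\cdot\d x)^2\big),
\end{align}
where $W$ and the $\ell_i$ depend on $z$ and $x$. This ansatz includes the deformed conifold but in general has no isometries. The spheres parametrized by $v$ have $\mathcal R=2/\ell_0^2$, and \eqref{S} gives $\mathcal S=(\ell_1/\ell_2-\ell_2/\ell_1)^2/\ell_0^2$. If $\Phi\ge0$, dS is therefore impossible unless $\ell_1$ and $\ell_2$ differ somewhere by a factor of more than $(1+\sqrt3)/\sqrt2\approx1.93$.

\subsection{c. AdS solutions}

Let us finally specialize to round spheres with $k\ge2$,
\begin{equation}
g=g_\text{base}+\e^{2\lambda}\d\Omega_k^2,
\end{equation}
where $\lambda$, $W$ and $\phi$ are functions on a base of arbitrary dimension. Then $\mathcal S=0$, $Y=0$ and $\mathcal R=k(k-1)\e^{-2\lambda}$. For $\Phi\ge0$, \eqref{int} implies $\Lambda<0$ and
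\begin{equation}
(k-1)\int_U\omega\,\e^{-2\lambda}\le(\ps-4)|\Lambda|\mathcal V. \label{ads}
\end{equation}
Loci where the sphere shrinks smoothly can be kept in $U$ here, as the flux through a tube around them vanishes like $\rho^{k-1}$.

The spin-2 masses are the eigenvalues in $-\D\cdot\nabla f=m^2\e^{-2W}f$ \cite{BE}. We consider this problem on $U$ with Neumann conditions, which retain the massless graviton. The operator commutes with $SO(k+1)$, so the variational principle applies to each representation separately. A spherical harmonic of degree $j$ that is constant on the base has the Rayleigh quotient $j(j+k-1)\mathcal V^{-1}\int_U\omega\,\e^{-2\lambda}$. By \eqref{ads}, \emph{the lowest mass at each degree $j$ satisfies}
\begin{equation}
m_j^2\le\frac{\ps-4}{k-1}\,j(j+k-1)\,|\Lambda|\le4j(j+1)|\Lambda|. \label{kk}
\end{equation}
The modes with even $j$ survive the antipodal action of the orientifold. These solutions are therefore not scale separated, for any choice of the fluxes.

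As a check, consider the supersymmetric AdS$_7$ solutions, which may contain O6-planes and O8-planes and are described by a single function $\alpha(z)$ \cite{CT}. They have $\Lambda=-6$, $k=2$, $\mathcal F=0$ and $J=\nabla\ln\alpha$. Eq.~\eqref{master} becomes the identity $(\alpha\alpha')'=3\alpha\alpha''+(\alpha'^2-2\alpha\alpha'')$, where the first term is due to $\Lambda$ and the second to $\mathcal R$. The bound \eqref{kk} reads $m_j^2\le24j^2+24j$, to be compared with the exact value $16j^2+24j$ \cite{PT}.

\section{IV. String corrections}

If the Romans mass is the only flux, the argument of \cite{CJ} gives $\Lambda=0$ and can by itself not exclude an uplift by small corrections. Our inequalities instead hold with a finite margin. We now discuss what this implies for corrections inside and outside of the tubes.

\subsection{a. Corrections near the holes}

Section III made no use of the equations of motion inside of the tubes. The results are thus unaffected by whatever resolves the holes, provided that the collars lie in a region where supergravity is valid. This removes the second obstacle mentioned in the introduction.

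It is instructive to see how the O$8^+$/O$6^-$ solution of \cite{CDT2} avoids our conclusions. It depends on one coordinate $z$ and has a round $S^2$ of radius $\e^{\lambda_2-W}$. The O$8^+$-plane sits at $z=0$ at finite coupling, and the hole begins at $|z|=z_0$. We can apply \eqref{int} to the region $|z|\le z_1$ for any $0<z_1<z_0$. Since $\Lambda>0$, we find $\Phi<0$ for every $z_1$, that is,
\begin{equation}
\partial_z\,\e^{3W-\phi+\lambda_2}>0\qquad\text{for all } 0<z<z_0.
\end{equation}
For an O6-plane in flat space, the same function is proportional to $\rho$ and thus \emph{decreases} towards the hole. The leading power laws matched in \cite{CDT2} only imply that it is finite at $z_0$ and do not detect this sign. Hence, the solution departs from an O6-plane throughout the weakly coupled region, and it has no collar satisfying \eqref{o6}. Its tension with the classical equations was already discussed in \cite{HJ}. Our argument shows that no modification confined to the strongly coupled region can give it such a collar, and that the same holds for all its axisymmetric generalizations.

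\subsection{b. Bulk corrections}

Suppose next that higher-derivative or loop effects add a term $X$ to the right-hand side of \eqref{master}. This may include delta functions on the O8-planes, such as those induced by the boundary conditions of \cite{CDT1}. In the setting of Section III.b, \eqref{int} then shows that $\Lambda>0$ requires
\begin{equation}
-\int_U\omega X>\Phi+\frac1k\int_U\omega\,(\mathcal R-\mathcal S).
\end{equation}
For nearly round spheres and $\Phi\ge0$, the corrections must therefore be as large on average as the curvature of the spheres. They can only be small compared to the other two-derivative terms if this curvature is small compared to them as well.

Let us end by stating what we have not shown. At an infinitely coupled O$8^-$-plane, we still rely on the classical boundary conditions. Moreover, some geometric assumption is unavoidable for the conclusion $\Lambda<0$, since Calabi--Yau orientifolds with O3-planes admit backreacted Minkowski solutions \cite{GKP}. Our results do not exclude dS on spaces that have neither suitable isometries nor a weakly distorted sphere fibration, and they do not decide whether the solutions of \cite{smeared} can be localized. They do show that a classical dS solution with recognizable O-planes cannot be found by imposing rotational symmetry around each of them.

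\end{document}
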